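\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}

\title{Cubulating median spaces of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group acting properly and coboundedly on a median space of finite rank $n$. We show that if the space is geodesically complete, then $G$ acts properly and cocompactly on a CAT(0) cube complex of dimension at most $n$. Under the weaker hypothesis that the halfspaces are quasiconvex, $G$ acts on a CAT(0) cube complex with quasi-isometrically embedded orbits, and this action can be taken to be cocompact when $G$ is hyperbolic. No stability assumption is made on the action.
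\end{abstract}

\noindent\textbf{AMS Classification numbers.} Primary: 20F65. Secondary: 20F67, 20E08.

\noindent\textbf{Keywords:} median space, CAT(0) cube complex, halfspace, minimal set.

\section{Introduction}

In a metric space $(X,d)$, the interval $[x,y]$ is the set of points $u$ with $d(x,u)+d(u,y)=d(x,y)$. The space is called \emph{median} if $[x,y]\cap[y,z]\cap[z,x]$ is always a single point $m(x,y,z)$. A subset is \emph{convex} if it contains the interval between any two of its points. A \emph{halfspace} is a nonempty convex set $h$ whose complement $h^*$ is also nonempty and convex. Two subsets $h$ and $k$ of a set \emph{cross} if the four quadrants $h\cap k$, $h\cap k^*$, $h^*\cap k$ and $h^*\cap k^*$ are nonempty. The \emph{rank} of $X$ is the largest number of pairwise crossing halfspaces. Real trees have rank one, and an $n$--dimensional CAT(0) cube complex with its $\ell^1$ metric has rank $n$.

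The work of Morgan and Shalen \cite{MS}, Rips, and Bestvina and Feighn \cite{BF} turns many actions on real trees into actions on simplicial trees. Chatterji, Dru\c{t}u and Haglund \cite{CDH} asked when an action on a median space can likewise be turned into an action on a CAT(0) cube complex. The basic case is that of a \emph{geometric} action, that is, an isometric action which is metrically proper and cobounded. Even here, some bound on the rank is needed. Irreducible uniform lattices in a product of two real hyperbolic planes act geometrically on median spaces of infinite rank \cite{CD}, but they fix a point in every finite-dimensional CAT(0) cube complex \cite{CFI}.

In finite rank, several consequences of cubulation have been established directly. Bowditch has constructed CAT(0) and injective metrics \cite{B2,B3}, and Fioravanti has proved a Tits alternative and a superrigidity theorem \cite{F1,F2}. The result closest to an actual cubulation is that of Bestvina, Bromberg and Sageev \cite{BBS}, who show that a median structure on an ER homology manifold is locally that of a cube complex. Such local structures need not fit together. For a generic lattice in the $\ell^1$ plane, no halfspace has a nontrivial stabilizer, so the walls of an invariant cubulation cannot be chosen among the given ones.

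In this paper we construct new walls that agree with the given ones on large balls. We say that a geometric action has \emph{quasiconvex halfspaces} if there are a number $r$ and a nonempty union $O$ of finitely many orbits with the following property: for every halfspace $h$ and all $x,y\in h\cap O$, the interval $[x,y]$ lies in the $r$--neighborhood of $h\cap O$. Any geometric action on the vertex set of a CAT(0) cube complex with finitely many orbits of vertices has this property.

\begin{thm}\label{T1}
Let $G$ be a finitely generated group acting geometrically, with quasiconvex halfspaces, on a median space of finite rank. Then $G$ acts on a CAT(0) cube complex, with finitely many orbits of hyperplanes, so that the orbit maps are quasi-isometric embeddings. In particular, the action is proper.
\end{thm}

Unlike the theorem of Bestvina and Feighn, Theorem~\ref{T1} places no chain condition on stabilizers. For hyperbolic groups, it leads to a characterization of cubulation.

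\begin{thm}\label{T2}
A hyperbolic group acts properly and cocompactly on a CAT(0) cube complex if and only if it acts geometrically, with quasiconvex halfspaces, on a median space of finite rank.
\end{thm}

By Agol's theorem \cite{A}, such a group is virtually special, and hence linear.

We call a median space \emph{geodesically complete} if it has a CAT(0) metric $\sigma$, bi-Lipschitz equivalent to $d$, such that the $\sigma$--geodesic between any two distinct points $x$ and $y$ lies in $[x,y]$ and extends to a geodesic line. Only the extension property is a real restriction, since every complete connected median space of finite rank has a canonical metric with the other properties \cite{B2}. For a cube complex this is the $\ell^2$ metric. If the space is also a topological manifold, then the extension property is automatic \cite[II.5.12]{BH}. Our main result answers the question of Chatterji, Dru\c{t}u and Haglund for geometric actions on geodesically complete spaces, with no assumption on the group and no increase in dimension.

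\begin{thm}\label{T3}
Let $G$ be a group acting geometrically on a geodesically complete median space of finite rank $n$. Then $G$ acts properly and cocompactly on a CAT(0) cube complex of dimension at most $n$.
\end{thm}

We do not settle the question for arbitrary geometric actions. In general a halfspace may have long thin parts that an orbit does not enter, and our proofs need to exclude these.

The proofs treat the set of halfspaces as a measured lamination whose leaves may cross each other. In section~\ref{S3} we show that halfspaces which pass near a point and agree on a large ball about it are nested. This local order lets us replace the measure by integer weights in section~\ref{S4}, as one does for branched surfaces in a 3--manifold \cite{FO,MS}. We then prove a local-to-global estimate for the resulting leaves, and deduce the theorems from it in sections~\ref{S5} and~\ref{S6}.

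\section{Median spaces}\label{S2}

For nonempty subsets $A$ and $B$ of a median space, let $\HH(A|B)$ be the set of halfspaces that miss $A$ and contain $B$. A \emph{subalgebra} is a subset closed under $m$, and a \emph{chain} is a set of halfspaces totally ordered by inclusion. We will use the following standard facts; see \cite{B4,CDH,R}, and \cite[Lemma 6.4]{B1} for the last one.

\begin{enumerate}
\item[(M1)] Every halfspace of a subalgebra is the restriction of a halfspace of the whole space.
\item[(M2)] Two disjoint nonempty convex sets are separated by a halfspace. Finitely many pairwise intersecting convex sets have a common point.
\item[(M3)] The map $m(a,b,\cdot)$ is a $1$--Lipschitz retraction onto $[a,b]$, and it preserves medians.
\item[(M4)] If $C$ is the convex hull of a nonempty finite set, then each point $x$ has a \emph{gate} $p\in C$, such that $p\in[x,c]$ for all $c\in C$. If $A$ and $B$ are finite, then $\HH(A|B)=\HH(a|b)$ for some points $a$ and $b$ in their respective convex hulls.
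\item[(M5)] In rank at most $n$, the convex hull of $A$ is obtained by applying the operation $A\mapsto\bigcup_{a,b\in A}[a,b]$ at most $n$ times.
\end{enumerate}

From now until the end of section~\ref{S5}, we fix an action as in Theorem~\ref{T1} on a space $X$ of rank at most $n$, and a set $O$ as in the definition of quasiconvex halfspaces. By (M1), the hypotheses still hold if we replace $X$ by the subalgebra generated by $O$, and we do so. Thus $X$ is countable, and a halfspace is determined by its intersection with $O$. Bounded subsets of $O$ are finite.

\begin{lemma}\label{thick}
There is a number $r'$ such that every halfspace $h$ lies in the $r'$--neighborhood of $h\cap O$.
\end{lemma}

\begin{proof}
Since $O$ generates $X$, it meets $h$. Suppose that $x\in h$ is not in the convex hull of $h\cap O$. By (M2), some halfspace $k$ contains $x$ and misses $h\cap O$. Then $h^*\cup k^*$ is a subalgebra containing $O$ but not $x$, which is impossible. So $h$ is the convex hull of $h\cap O$. If $a$ and $b$ are within $t$ of $h\cap O$, then $[a,b]$ is within $2t+r$ of $h\cap O$ by (M3). The lemma follows from (M5).
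\end{proof}

Let $\HH$ be the set of halfspaces, with the topology of pointwise convergence on $X$, or equivalently on $O$. The sets $\HH(a|b)$ are compact and open, and by (M4) they form a basis. Inclusion is a closed relation on $\HH$, and crossing is an open relation. There is a unique Borel measure $\nu$ on $\HH$ such that
\[
\nu(\HH(a|b))=d(a,b)
\]
for all $a$ and $b$; this is the measured wall structure of \cite[section 5]{CDH}. It is invariant under $G$ and under $h\mapsto h^*$, and it is positive on nonempty open sets.

Two members of $\HH(a|b)$ are either comparable under inclusion or they cross. The closure of a chain is a chain, so by Dilworth's theorem every closed subset of $\HH(a|b)$ is a union of $n$ closed chains. We define
\[
\delta(a,b)=\sup\{\nu(C): C\subset\HH(a|b)\text{ is a closed chain}\}.
\]
This is a $G$--invariant metric, and $d/n\le\delta\le d$. The median is $1$--Lipschitz for $\delta$ in each variable, because $\HH(m(a,b,x)|m(a,b,y))\subset\HH(x|y)$. The metric $\delta$ is a form of the $\ell^\infty$ metric studied in \cite{B3,PZ}, and Lemma~\ref{helly} is the corresponding form of injectivity. We include a proof, since $X$ is not connected or complete. Unless we say otherwise, all distances are measured with $\delta$.

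As $G$ is finitely generated, any two points of $O$ are joined by a sequence in $O$ whose steps have uniformly bounded length. Every halfspace separates the ends of some such step, so the atoms of $\nu$ have bounded mass. After rescaling $d$, we may therefore assume the following:
\begin{quote}
Every atom of $\nu$ has mass at most $1$. Every point of $X$ is within $1$ of a point of $O$. Every point of a halfspace $h$ is within $1$ of a point of $h\cap O$.
\end{quote}

\begin{lemma}\label{helly}
If $A$ is a nonempty convex set, then $N(A,t)=\{x:\delta(A,x)\le t\}$ is convex. If $A_1,\dots,A_p$ are nonempty convex sets and $t_i\ge0$ satisfy $\delta(A_i,A_j)\le t_i+t_j$ for all $i,j$, then the sets $N(A_i,t_i+1)$ have a common point.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be nonempty convex sets. Exhausting them by finite sets and using (M4), we can write $\HH(A|B)$ as a decreasing intersection of sets $\HH(a_i|b_i)$ with $a_i\in A$ and $b_i\in B$. The measure of $\HH(a_i|b_i)-\HH(A|B)$ tends to zero. Hence $\delta(A,B)$ is the supremum of the measures of closed chains in $\HH(A|B)$. In particular, $\delta(h^*,h)=\nu(\{h\})\le1$.

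Let $u\in[x,x']$. A nonempty closed chain in $\HH(A|u)$ is compact, so it has a least element. This element contains $x$ or $x'$, so the chain lies in $\HH(A|x)$ or in $\HH(A|x')$. This proves that $N(A,t)$ is convex.

By (M2), it remains to treat the case $p=2$. Suppose that $N(A_1,t_1+1)$ and $N(A_2,t_2+1)$ are disjoint, and choose a halfspace $k$ that misses the first and contains the second. A chain in $\HH(A_1|k)$ and a chain in $\HH(k^*|A_2)$ have at most $k$ in common, and their union is a chain in $\HH(A_1|A_2)$. Thus
\[
\delta(A_1,A_2)\ge\delta(A_1,k)+\delta(k^*,A_2)-1\ge t_1+t_2+1,
\]
a contradiction.
\end{proof}

For $z\in O$, let $B(z,t)$ be the closed ball of radius $t$ \emph{in $O$}. Let $\Gamma$ be the graph with vertex set $O$ in which two points are adjacent if their distance is at most $12$. For a subset $A$ of $X$ or of $O$, we write
\[
\partial A=\{z\in O: B(z,12)\text{ meets both $A$ and its complement}\}.
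\]
For a halfspace $h$, let $\rho(y,h)=\max\{\delta(y,h),\delta(y,h^*)\}$. Note that $\rho(z,h)\le12$ if $z\in\partial h$. Two sets \emph{agree on} $F$ if they have the same intersection with $F$.

\begin{corollary}\label{point}
Let $h_1,\dots,h_q$ be pairwise crossing halfspaces, where $q\ge0$. Let $y_1,\dots,y_p\in X$ and $t_i\ge0$ satisfy $\delta(y_i,y_j)\le t_i+t_j$ and $\rho(y_i,h_l)\le t_i$ for all $i,j,l$. Then there is a point $w\in O$ that lies in every $\partial h_l$ and satisfies $\delta(w,y_i)\le t_i+2$ for all $i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{helly} to the points $y_i$ with radii $t_i$, and to the sets $h_l$ and $h_l^*$ with radius $1/2$. Take $w\in O$ within $1$ of the resulting point. Then $B(w,4)$ meets each $h_l$ and each $h_l^*$.
\end{proof}

\begin{lemma}\label{paths}
The following hold.
\begin{enumerate}
\item Let $x,y\in O$ and $N=\lceil\delta(x,y)\rceil$. There are points $x=\gamma_0,\gamma_1,\dots,\gamma_N=y$ of $O$ with $\delta(\gamma_i,\gamma_j)\le|i-j|+4$. In particular, $\Gamma$ is connected, and $G$, $\Gamma$ and $(O,\delta)$ are quasi-isometric.
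\item The flag complex on $\Gamma$ is simply connected.
\item Let $A$ be $h\cap O$ or $\partial h$, for a halfspace $h$. Any $z,z'\in A$ are joined by a path in $\Gamma$ all of whose vertices $w$ lie in $A$ and satisfy
\[
\delta(y,w)\le\max\{\delta(y,z),\delta(y,z')\}+9\quad\text{for every }y\in X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $\gamma_0$ and $\gamma_N$, and choose the other points one at a time. To choose $\gamma_j$, apply Corollary~\ref{point} to all the points $\gamma_i$ already chosen, with radii $|i-j|+2$.

(2) By Corollary~\ref{point}, an edge of length $\ell\le12$ is homotopic across a triangle to two edges of length at most $\ell/2+2$. Doing this three times, we may assume that a given loop $z_0,\dots,z_k=z_0$ has steps of length at most $5$. For $0\le j\le i\le k$, choose $w_{ij}\in O$ within $1$ of $m(z_0,z_i,z_j)$, with $w_{ii}=z_i$ and $w_{i0}=w_{kj}=z_0$. The corners of each cell of this grid are pairwise within $12$, so the grid contracts the loop.

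(3) Suppose $A=h\cap O$. Project a path from (1) to $[z,z']\subset h$ using (M3), and move each interior vertex by at most $1$ into $h\cap O$. The estimate holds because balls are convex.

Suppose $A=\partial h$. There is a point of $B(z,12)$ on the other side of $h$ from $z$. Choose $v\in O$ within $8$ of this point and of $z$. Then $\rho(v,h)\le8$ and $v\in\partial h$. Choose $v'$ for $z'$ in the same way. By Lemma~\ref{helly}, $\rho(\cdot,h)\le8$ on $[v,v']$, so any point of $O$ within $1$ of this interval lies in $\partial h$. We now join $v$ to $v'$ by projecting a path to $[v,v']$ as before.
\end{proof}

\begin{lemma}\label{agree}
Let $h$ and $h'$ be halfspaces.
\begin{enumerate}
\item If they agree on $B(z,24)$ for every $z\in\partial h$, then $h=h'$.
\item If they agree on $B(z,R)$, where $z\in\partial h$ and $R\ge32$, then for every $y\in X$,
\[
\rho(y,h')\le\max\{\rho(y,h)+14,\ \delta(y,z)-R+34\}.
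\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\partial h$ is a nonempty subset of $\partial h'$, and it contains every point of $\partial h'$ adjacent to it. Since $\partial h'$ is connected, $\partial h=\partial h'$. So $h$ and $h'$ cut the same edges of $\Gamma$ in the same direction, and they are equal.

In (2), let $t=\max\{\rho(y,h),\delta(y,z)-R+20\}$. Corollary~\ref{point} gives $w\in\partial h$ with $\delta(y,w)\le t+2$ and $\delta(z,w)\le R-18$. Then $w\in\partial h'$, so $\rho(y,h')\le t+14$.
\end{proof}

\section{Minimal sets of halfspaces}\label{S3}

The goal of this section is to show that $\HH$ is locally totally ordered.

\begin{definition}
Let $F\subset O$ be finite. A \emph{pattern on $F$} is an equivalence class of halfspaces under the relation of agreeing on $F$. The common intersection of its members with $F$ is its \emph{trace}. For $R\ge12$, an \emph{$R$--pattern at $z$} is a pattern on $B(z,R)$ whose members $h$ satisfy $z\in\partial h$.
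\end{definition}

An $R$--pattern is compact and open. If $h\subset k\subset h'$, and $h$ and $h'$ lie in a pattern, then so does $k$. For each $R$, there are finitely many $G$--orbits of $R$--patterns.

The sets $\HH_z=\{h:z\in\partial h\}$ are compact and cover $\HH$, so some compact subset of $\HH$ meets every $G$--orbit. Hence every nonempty closed invariant subset of $\HH$ contains a \emph{minimal set}, that is, a nonempty closed invariant set with no proper subset of the same kind. The next proposition is an analogue of Imanishi's theorem on measured foliations \cite{I,GLP}.

\begin{proposition}\label{chain}
The space $\HH$ is a finite union of minimal sets. There is a number $R_0$ such that, for $R\ge R_0$, every $R$--pattern is a chain.
\end{proposition}

We fix a minimal set $M$ for the next three lemmas. The first uses an argument of the kind that Li applied to cross disks of surfaces with the 4--plane property \cite{L}: crossings between nearly equal leaves combine into large families of pairwise crossing leaves.

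\begin{lemma}\label{compare}
Each $h\in M$ has a neighborhood $V$ in $\HH$ such that every member of $V$ is comparable with every member of $V\cap M$.
\end{lemma}

\begin{proof}
The set of points of $M$ at which this fails is closed and invariant. Suppose it is all of $M$. Let $V_1$ be an open subset of some $\HH(a|b)$ that meets $M$. It contains incomparable halfspaces $k_1\in V_1$ and $l_1\in V_1\cap M$, and these cross. Since crossing is an open relation, $l_1$ has an open neighborhood $V_2\subset V_1$ all of whose members cross $k_1$. We repeat the argument in $V_2$, and so on. This gives pairwise crossing halfspaces $k_1,\dots,k_{n+1}$, contrary to the bound on the rank.
\end{proof}

\begin{lemma}\label{perfect}
If no point of $M$ is isolated in $M$, then $M$ is open in $\HH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{compare} and compactness, we can choose $R\ge24$ so that, for every $R$--pattern $\alpha$, each member of $\alpha$ is comparable with each member of $\alpha\cap M$. A \emph{gap} is a pair $h\subsetneq h'$ of members of $M$ that lie in a common $R$--pattern and have no member of $M$ strictly between them.

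We first show that there are finitely many orbits of gaps. Let $(h,h')$ be a gap. By Lemma~\ref{agree}(1) and the connectedness of $\partial h$, there are adjacent points $z,z'\in\partial h$ such that $h$ and $h'$ agree on $B(z,R)$ but not on $B(z',R)$. So they lie in distinct $(R+12)$--patterns $\beta$ and $\beta'$ at $z$, inside a single $R$--pattern $\alpha$. Since $\alpha\cap M$ is a chain, $h$ is the largest member of $\beta\cap M$, and $h'$ is the smallest member of $\beta'\cap M$. Thus the gap is determined by $(z,\beta,\beta')$, and there are finitely many orbits of such triples.

For a gap $(h,h')$ in an $R$--pattern $\alpha$, let $I(h,h')$ be the set of halfspaces strictly between $h$ and $h'$. By the choice of $R$,
\[
I(h,h')=\{k\in\alpha:k\not\subset h\text{ and }k\not\supset h'\}.
\]
So this set is open, and it has positive measure if it is nonempty. By the previous paragraph, these positive measures are bounded away from zero.

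Now fix an $R$--pattern $\alpha$ that meets $M$. Distinct gaps in $\alpha$ give disjoint sets $I(h,h')$, and $\nu(\alpha)<\infty$. Hence only finitely many of these sets are nonempty. As $\alpha\cap M$ is a compact chain, each member of $\alpha-M$ lies in one of them, or contains the largest member of $\alpha\cap M$, or is contained in the smallest. It follows that the closure of $\alpha-M$ meets $M$ in a finite set. But $\alpha\cap M$ is infinite, so $M$ has an interior point. The interior of $M$ is invariant, so it is all of $M$.
\end{proof}

\begin{lemma}\label{isolated}
If some point of $M$ is isolated in $M$, then every point of $M$ is isolated in $\HH$.
\end{lemma}

\begin{proof}
By minimality, $M$ is a single closed discrete orbit $Gh$. Each set $M\cap\HH_z$ is finite, so the stabilizer $H$ of $h$ has finitely many orbits on $\partial h$. Since $\partial h$ is connected and the action is proper, $H$ is generated by a finite symmetric set $S$ containing the identity. Fix $a,b\in O$ with $h\in\HH(a|b)$.

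For a halfspace $k\supset h$, let $\mu(k)=\nu(\{l:h\subset l\subset k\})$. This number is finite, and $\mu(gk)=\mu(k)$ for $g\in H$.

\begin{claim}
For almost every $k\in\HH(a|b)$ containing $h$, we have $\mu(k')<\mu(k)$ whenever $h\subset k'\subsetneq k$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\{k\in\HH(a|b):k\supset h\}$ as a union of $n$ closed chains, and let $C$ be one of them. For $x\in O$, let $Z_x$ be the set of $k\in C$ such that $x\in k$ and the set $D_x(k)=\{l\in C:x\in l\subset k\}$ is null. A chain of subsets of a countable set has a countable cofinal subset. So $Z_x$ is covered by countably many null sets $D_x(k)$, and it is null. Suppose that $k\in C$, that $h\subset k'\subsetneq k$, and that $\mu(k')=\mu(k)$. Choose $x\in O$ in $k-k'$. No member of $D_x(k)$ is contained in $k'$, so $D_x(k)$ is null, and $k\in Z_x$. Since $O$ is countable, the claim follows.
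\end{proof}

Suppose that $h$ is not isolated in $\HH$. By Lemma~\ref{compare}, halfspaces near $h$ are comparable with $h$. Passing to complements if necessary, we may assume that $h$ is a limit of halfspaces that strictly contain it. Near $h$, this is the open condition $k\not\subset h$. So every neighborhood of $h$ contains a set of positive measure consisting of halfspaces $k\supsetneq h$.

Choose a finite set $K\subset O$ containing $a$ and $b$ such that $HK$ contains $B(z,24)$ for every $z\in\partial h$. Then choose $k\supsetneq h$ that agrees with $h$ on $S^nK$ and satisfies the conclusion of the claim. Every member of $S^nk$ agrees with $h$ on $K$, and so lies in $\HH(a|b)$. Distinct members of $Hk$ are incomparable, because $gk\subsetneq k$ would give $\mu(gk)<\mu(k)$. Hence the members of $S^nk$ pairwise cross, and there are at most $n$ of them. So one of the inclusions
\[
\{k\}\subset Sk\subset\dots\subset S^nk
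\]
is an equality, and $S^nk=Hk$. Thus every $H$--translate of $k$ agrees with $h$ on $K$. In other words, $k$ agrees with $h$ on $HK$. Lemma~\ref{agree}(1) gives $k=h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
By Lemmas \ref{perfect} and~\ref{isolated}, all minimal sets are open. The complement of their union is closed and invariant and contains no minimal set, so it is empty. The minimal sets are disjoint and all meet a fixed compact set, so there are finitely many. Lemma~\ref{compare} now says that every halfspace has a neighborhood that is a chain. We obtain $R_0$ from the compactness of $\HH_z$, with $z$ ranging over representatives of the orbits in $O$.
\end{proof}

\section{Sheets and leaves}\label{S4}

In this section we replace $\nu$ by integer weights and glue the weighted patterns into leaves. We fix an integer $R\ge\max\{R_0,10^5\}$ that is divisible by $4$.

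A pattern on a finite set $F$ is \emph{admissible} if $F$ has diameter at most $10R$ and contains a ball $B(z,R)$ such that $z\in\partial h$ for the members $h$ of the pattern. An admissible pattern is a chain, by Proposition~\ref{chain}, and it has finite positive measure. There are finitely many orbits of admissible patterns, so their measures span a finite-dimensional $\mathbb Q$--subspace of $\mathbb R$. Send each element of a basis of this subspace to a nearby rational number, extend linearly, and clear denominators. This gives a $\mathbb Q$--linear map $\theta$ such that
\[
\omega(\alpha)=\theta(\nu(\alpha))
\]
is a positive integer for every admissible $\alpha$. The weight $\omega$ is additive, and it is invariant under $G$ and under complementation.

A \emph{sheet over $F$} is a pair $s=(\alpha,i)$, where $\alpha$ is an admissible pattern on $F$ and $i$ is an integer with $1\le i\le\omega(\alpha)$. Its \emph{opposite} is $s^*=(\alpha^*,\omega(\alpha)+1-i)$, where $\alpha^*=\{h^*:h\in\alpha\}$. We order the sheets over $F$ as follows: $(\alpha,i)<(\alpha',i')$ if the trace of $\alpha$ is strictly contained in that of $\alpha'$, or if $\alpha=\alpha'$ and $i<i'$.

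Let $F\subset F'$, where $F'$ has diameter at most $10R$. An admissible pattern $\alpha$ on $F$ is a disjoint union of admissible patterns $\beta_1,\dots,\beta_p$ on $F'$. Because $\alpha$ is a chain, we can number them so that their traces increase. We say that the sheet $(\beta_j,i)$ \emph{restricts} to
\[
(\alpha,\ \omega(\beta_1)+\dots+\omega(\beta_{j-1})+i).
\]
Since $\omega(\alpha)=\sum\omega(\beta_j)$, this is the unique order-preserving bijection from the sheets of the patterns $\beta_j$ to the sheets of $\alpha$. So each sheet over $F$ has exactly one \emph{extension} over $F'$, and a composition of restrictions is a restriction. Restriction preserves the relation $<$, and it commutes with the action of $G$ and with taking opposites.

\begin{definition}
A \emph{sheet at $z$} is a sheet $s$ over $B(z,R)$ whose pattern is an $R$--pattern at $z$; the point $z$ is part of the data. A \emph{model} of $s$ is a halfspace $h$ in the pattern of its extension over $B(z,2R)$. For $w\in\partial h\cap B(z,R)$, we denote by $s\cdot w$ the sheet at $w$ obtained by restricting this extension to $B(w,R)$. We say that $s$ and $s\cdot w$ are \emph{adjacent} if $\delta(z,w)\le12$. A \emph{leaf} is a connected component of the resulting graph of sheets.
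\end{definition}

Every halfspace $h$ is a model of some sheet at each point of $\partial h$, because the weights are positive. Any model of $s\cdot w$ agrees with any model of $s$ on $B(w,R)$. Moreover, $s\cdot z=s$, and
\begin{equation}\label{cocycle}
(s\cdot w)\cdot w'=s\cdot w'\qquad\text{for }w,w'\in\partial h\cap B(z,R/2),
\end{equation}
since both sides are restrictions of the extension of $s$ over $B(z,3R)$. In particular, adjacency is symmetric. By \eqref{cocycle} and Lemma~\ref{paths}(3), $s\cdot w$ lies in the leaf of $s$ for every $w\in\partial h\cap B(z,R/4)$.

The models change as we move along a leaf, so it is not clear that a leaf cannot return to its starting point on a different sheet. The next proposition rules this out. It also says that a leaf cannot reach a point that lies far away in a direction nearly perpendicular to one of its models.

\begin{proposition}\label{global}
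Let $s_0$ and $s$ be sheets of the same leaf, at $y$ and $z$ respectively. Then every model $h$ of $s$ satisfies
\begin{equation}\label{good}
\rho(y,h)\le\max\{12,\ \delta(y,z)-R/5\}.
\end{equation}
If $\delta(y,z)\le R/5$, then $s=s_0\cdot z$.
\end{proposition}

\begin{proof}
We fix $s_0$ and write $f=\delta(y,\cdot)$. Call a sheet \emph{good} if all its models satisfy \eqref{good}. Let $L_t$ be the set of sheets that can be reached from $s_0$ by a path of sheets at points where $f\le t$.

By \eqref{cocycle} and induction along the path, a sheet of $L_{R/4}$ at $z$ is equal to $s_0\cdot z$. Its models $h$ agree with those of $s_0$ on $B(z,R)$, which contains $B(y,12)$. So $y\in\partial h$, and the sheet is good. Both assertions now follow from the claim below, the first by increasing induction on $t$ and the second by decreasing induction, since $R/5\le R/4-90$.

\begin{claim}
Let $t\ge R/4$ be an integer such that all sheets of $L_t$ are good. Let $s\in L_{t+1}$ be a sheet at $z$. Then $s$ is good, and $s\in L_t$ if $f(z)\le t-90$.
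\end{claim}

We prove the claim by induction along a path from $s_0$ in $L_{t+1}$. We show at the same time that $s$ has a \emph{foot}, by which we mean a point $w$ such that $s\cdot w$ is defined and
\[
\delta(z,w)\le130,\qquad f(w)\le t-90,\qquad s\cdot w\in L_t.
\]
The sheet $s_0$ has foot $y$. Suppose that $s$ is good and has a foot $w$, and let $s'=s\cdot z'$ be the next sheet on the path. Let $h$ be a model of $s$. Since $s$ is good, $\rho(y,h)\le t-120$.

We choose a point $w'\in\partial h$ as follows. If $f(z')\le t-90$, let $w'=z'$. Otherwise, apply Corollary~\ref{point} to $h$, the point $y$ with radius $t-120$, and the point $z'$ with radius $121$. This gives $w'$ with $f(w')\le t-118$ and $\delta(z',w')\le123$.

By Lemma~\ref{paths}(3), $w$ is joined to $w'$ by a path in $\partial h\cap B(z,150)$ on which $f\le t-81$. By \eqref{cocycle}, this path lifts to a path of sheets from $s\cdot w$ to $s\cdot w'=s'\cdot w'$. Hence $s'\cdot w'\in L_t$, and $w'$ is a foot of $s'$.

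If $f(z')\le t-90$, this says that $s'\in L_t$, and so $s'$ is good. Suppose that $f(z')>t-90$, and let $h'$ be a model of $s'$. It agrees on $B(w',R)$ with a model of the good sheet $s'\cdot w'$. By Lemma~\ref{agree}(2),
\[
\rho(y,h')\le\max\{26,\ f(w')-R/5+14\}\le f(z')-R/5.
\]
The last inequality holds because $f(w')+14<f(z')$ and $f(z')-R/5>R/20-90$. So $s'$ is good, which proves the claim.
\end{proof}

\section{Walls}\label{S5}

We now show that each leaf divides $O$ into two parts, and that there are enough leaves to separate distant points. This will give Theorems \ref{T1} and~\ref{T2}.

\begin{lemma}\label{wall}
For each leaf $L$, there is a unique set $U\subset O$ with the following properties.
\begin{enumerate}
\item The leaf has exactly one sheet at each point of $\partial U$, and no other sheets.
\item If $h$ is a model of its sheet at $z$, then $U$ agrees with $h$ on $B(z,R/10)$.
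\end{enumerate}
Moreover, $U$, $U^*=O-U$ and $\partial U$ span connected subgraphs of $\Gamma$.
\end{lemma}

\begin{proof}
By Proposition~\ref{global}, $L$ has at most one sheet at each point. For an oriented edge $(w,w')$ of $\Gamma$, let $c(w,w')=1_k(w')-1_k(w)$ if $L$ has a sheet at $w$ with model $k$, and let $c(w,w')=0$ otherwise. Here $1_k$ is the characteristic function of $k$.

Let $s\in L$ be a sheet at $z$ with model $h$. By Proposition~\ref{global}, the sheets of $L$ at points of $B(z,R/5)$ are exactly the sheets $s\cdot w$ with $w\in\partial h\cap B(z,R/5)$. So $c$ is the coboundary of $1_h$ on this ball. It follows that $c$ is a cocycle on the flag complex of $\Gamma$. By Lemma~\ref{paths}(2), it is the coboundary of a function $\varphi\colon O\to\mathbb Z$.

By Lemma~\ref{paths}(1), $\varphi-1_h$ is constant on $B(z,R/10)$. The constant is the same for adjacent sheets, so we may take it to be zero throughout $L$. Along a path in $\Gamma$, the function $\varphi$ does not change until the path reaches a point at which $L$ has a sheet. Hence $\varphi$ takes only the values $0$ and $1$, and $U=\varphi^{-1}(1)$ satisfies (1) and (2). These properties determine $U$, since $\Gamma$ is connected.

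The set $\partial U$ is connected because $L$ is. Every point of $U$ is joined within $U$ to a point of $\partial U$. For $z\in\partial U$, any two points of $U\cap B(z,24)$ are joined within $U$, by (2) and Lemma~\ref{paths}(3). So $U$ is connected, and the same argument applies to $U^*$.
\end{proof}

We call the partition $\{U,U^*\}$ a \emph{wall}, and we call $U$ and $U^*$ its \emph{sides}. The side $U^*$ comes from the opposite leaf. Different leaves may give the same wall; when we speak of the sheets or models of $U$, we fix one leaf that gives $U$. The set of walls is $G$--invariant. It has finitely many orbits, and each edge of $\Gamma$ is cut by a bounded number of walls.

\begin{lemma}\label{count}
For $x,y\in O$, the number of walls that separate $B(x,12)$ from $B(y,12)$ is at least $(\delta(x,y)-38)/26$.
\end{lemma}

\begin{proof}
Let $\gamma_0,\dots,\gamma_N$ be as in Lemma~\ref{paths}(1), and let $t$ be an integer with $19\le t\le N-19$. The convex sets $N(x,t)$ and $N(y,N-t-2)$ are disjoint, so some halfspace $h$ misses the first and contains the second. Then
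\[
\delta(\gamma_j,h)\ge t-j-4\quad\text{and}\quad\delta(\gamma_j,h^*)\ge j-t-6
\]
for all $j$. In particular, $\rho(\gamma_j,h)\ge|j-t|-6$, and $\gamma_i\in\partial h$ for some $i$ with $|i-t|\le7$. Choose a sheet at $\gamma_i$ with model $h$, and let $U_t$ be the set given by its leaf.

If $\gamma_j\in\partial U_t$, then Proposition~\ref{global} gives
\[
|j-t|-6\le\rho(\gamma_j,h)\le\max\{12,\ |j-t|+11-R/5\},
\]
so $|j-t|\le18$. Since $U_t$ agrees with $h$ near $\gamma_i$, we have $\gamma_{t-19}\in U_t^*$ and $\gamma_{t+19}\in U_t$. The path does not meet $\partial U_t$ from these two points out to its ends. Hence $B(x,12)\subset U_t^*$ and $B(y,12)\subset U_t$.

If $|t-t'|\ge26$, then $\gamma_i$ lies in $\partial U_t$ but not in $\partial U_{t'}$. So the values $t=19,45,71,\dots$ give distinct walls.
\end{proof}

Let $Y$ be the CAT(0) cube complex dual to these walls \cite{S1,CN,N}. We recall its description. A vertex of $Y$ is a choice of one side of each wall, such that any two chosen sides meet, and each point of $O$ lies in all but finitely many of them. The combinatorial distance between two vertices is the number of walls on which they differ. The hyperplanes of $Y$ correspond to the walls, and the walls dual to a cube pairwise cross. Each point of $O$ gives a vertex, by choosing the sides that contain it.

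\begin{thmone}
Let $G$ be a finitely generated group acting geometrically, with quasiconvex halfspaces, on a median space of finite rank. Then $G$ acts on a CAT(0) cube complex, with finitely many orbits of hyperplanes, so that the orbit maps are quasi-isometric embeddings. In particular, the action is proper.
\end{thmone}

\begin{proof}
We use the combinatorial metric on $Y$. The map $O\to Y$ is equivariant. It is Lipschitz on $\Gamma$, because each edge is cut by boundedly many walls. By Lemma~\ref{count} and Lemma~\ref{paths}(1), it is a quasi-isometric embedding.
\end{proof}

To prove cocompactness, we need to know where walls cross. Two walls may coincide on a large ball, but the order on sheets prevents them from passing through each other there.

\begin{lemma}\label{somewhere}
If two sides $U$ and $V$ cross, then there is a point of $\partial U\cap\partial V$ at which their models cross.
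\end{lemma}

\begin{proof}
Suppose not. We will assign one of the sets $V$ and $V^*$ to each point $x\in\partial U$. If $x\notin\partial V$, we assign the one that contains $x$.

If $x\in\partial V$, let $s$ and $s'$ be the sheets of $U$ and $V$ at $x$. They are neither equal nor opposite, and the traces of their extensions over $B(x,2R)$ do not cross. So these extensions, and hence $s$ and $s'$ themselves, satisfy one of the relations
\[
s<s',\qquad s^*<s',\qquad s<s'^*,\qquad s^*<s'^*.
\]
No two of these can hold together, because no trace is empty or is the whole ball, and taking opposites reverses the order. We assign $V$ to $x$ in the first two cases and $V^*$ in the last two. In all cases, including $x\notin\partial V$, the set assigned to $x$ contains $U\cap B(x,12)$ or $U^*\cap B(x,12)$. If $x\in\partial V$, the same is true with radius $24$.

Let $x,x'\in\partial U$ be adjacent. We claim that they are assigned the same set. This is clear if neither lies in $\partial V$. If both do, then the two sheets at $x'$ are restrictions of the extensions of $s$ and $s'$, so they satisfy the same relation. If only $x$ does, then the set assigned to $x$ meets $B(x',12)$, and therefore contains $x'$.

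Since $\partial U$ is connected, the same set, say $V$, is assigned to all its points. But $V^*$ is connected and meets both $U$ and $U^*$. So some edge with both ends in $V^*$ is cut by $U$, and $V$ cannot be assigned to the ends of this edge. This is a contradiction.
\end{proof}

\begin{thmtwo}
A hyperbolic group acts properly and cocompactly on a CAT(0) cube complex if and only if it acts geometrically, with quasiconvex halfspaces, on a median space of finite rank.
\end{thmtwo}

\begin{proof}
Given the cube complex, take both $X$ and $O$ to be its vertex set. For the converse, we show that the action on $Y$ is cocompact, following Sageev \cite{S2}.

The graph $\Gamma$ is hyperbolic. Let $U$ be a side, let $y,z\in\partial U$ with $\delta(y,z)>R/5$, and let $h$ be a model of $U$ at $z$. By Proposition~\ref{global}, $\rho(y,h)\le\delta(y,z)-12$. Corollary~\ref{point} gives $w\in\partial h$ with $\delta(z,w)\le14$ and $\delta(y,w)\le\delta(y,z)-10$, and this point lies in $\partial U$. Repeating this step, we get a uniform quasigeodesic in $\partial U$ from $z$ to a point within $R/5$ of $y$. So the sets $\partial U$ are uniformly quasiconvex in $\Gamma$.

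Let $U_1,\dots,U_k$ pairwise cross. By Lemma~\ref{somewhere}, the sets $\partial U_i$ pairwise intersect. Fix $o\in O$. Suppose that $\partial U_1$ is the farthest of these sets from $o$ in $\Gamma$, and let $p$ be a point of $\partial U_1$ nearest to $o$. A geodesic from $o$ to a point of $\partial U_1\cap\partial U_i$ passes uniformly close to $p$. Its points whose distance from $o$ is at least that of $\partial U_i$ are uniformly close to $\partial U_i$. Hence every $\partial U_i$ meets a ball of fixed radius about $p$.

It follows that there are finitely many orbits of finite families of pairwise crossing walls. So $Y$ is finite-dimensional, and each cube lies in a maximal cube. A maximal cube is determined by its dual hyperplanes, so there are finitely many orbits of cubes.
\end{proof}

\section{Geodesically complete spaces}\label{S6}

When geodesics extend, both halfspaces and quadrants are thick. We use this to show that two crossing walls are seen to cross wherever they come close to each other, and then we prove Theorem~\ref{T3}. In the first lemma only, $X$ denotes the whole median space, and distances are measured with $d$.

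\begin{lemma}\label{quadrant}
Let $G$ act geometrically on a geodesically complete median space $X$, and let $O$ be an orbit.
\begin{enumerate}
\item There is $r$ such that every halfspace $h$ lies in the $r$--neighborhood of $h\cap O$. In particular, the action has quasiconvex halfspaces.
\item For each $t$ there is $r$ with the following property. If $h$ and $k$ cross, and $z$ is within $t$ of each of $h$, $h^*$, $k$ and $k^*$, then each of the four quadrants contains a point of $O$ within $r$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a bi-Lipschitz constant between $d$ and the CAT(0) metric $\sigma$. Choose $T$ so that every point is at $\sigma$--distance less than $T/(2\lambda^2)$ from $O$. A convex set $C$ is also convex for $\sigma$, so $\sigma(\cdot,C)$ is a convex function along $\sigma$--geodesics. Write $O(x,r)$ for the finite set of points of $O$ within $r$ of $x$.

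(1) Let $x\in h$ and $r=2\lambda T$. We may assume that $h^*\cap O(x,r)$ is nonempty. Let $C\subset h^*$ be its convex hull, and let $p$ be the gate of $x$ in $C$. Then $p\ne x$ and $\sigma(x,C)\ge\sigma(x,p)/\lambda^2$. Extend the $\sigma$--geodesic from $p$ to $x$ by a further length $T$. By convexity, the new endpoint has $\sigma$--distance at least $T/\lambda^2$ from $C$. A point of $O$ nearest to it lies in $O(x,r)-C$, and hence in $h$.

(2) By symmetry, it suffices to treat $h\cap k$. The median of a point of $h$ near $z$, a point of $k$ near $z$, and any point of $h\cap k$ is a point of $h\cap k$ near $z$. In this way we find
\[
a\in h^*\cap k^*,\qquad b\in h\cap k^*,\qquad c\in h^*\cap k,\qquad e\in h\cap k,
\]
at distances from $z$ bounded in terms of $t$. Project $a$ and $e$ to $[b,c]$, and then project $b$ and $c$ to the new interval $[a,e]$. Each point stays in its quadrant, and by (M3) we now have $a,e\in[b,c]$ and $b,c\in[a,e]$.

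Let $r$ be a number to be specified. Let $C\subset h^*$ be the convex hull of $\{a,c\}\cup(h^*\cap O(z,r))$, and let $C'\subset k^*$ be the convex hull of $\{a,b\}\cup(k^*\cap O(z,r))$. Let $p\in[a,b]$ be the gate of $b$ in $C$, and let $q\in[a,c]$ be the gate of $c$ in $C'$. Then $p\ne b$ and $q\ne c$. Intervals contain paths between their endpoints, so for small $\epsilon>0$ there are $p'\in[p,b]$ and $q'\in[q,c]$ with $d(p,p')=d(q,q')=\epsilon$. Put
\[
u=m(p,q,e)\quad\text{and}\quad u'=m(p',q',e).
\]
Both $p$ and $q$ lie in $C\cap C'$, so $u\in C\cap C'$. Also $d(u,u')\le2\epsilon$.

The projection to $[a,b]$ maps $C$ into $C$, since $a\in C$. It sends $q'$ to $a$ and $e$ to $b$, so it sends $u'$ to $m(p',a,b)=p'$. Hence $d(u',C)\ge d(p',C)=\epsilon$. In the same way, $d(u',C')\ge\epsilon$.

Extend the $\sigma$--geodesic from $u$ through $u'$ until it has length $T$. By convexity, its endpoint has $\sigma$--distance at least $T/(2\lambda^2)$ from both $C$ and $C'$. So a point $w\in O$ nearest to this endpoint lies outside $C\cup C'$. The distance $d(z,w)$ is bounded in terms of $t$, $\lambda$ and $T$ alone, and we take $r$ larger than this bound. Then $w\in h\cap k$.
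\end{proof}

For the rest of the section, let $G$ be as in Theorem~\ref{T3}. It is finitely generated, since it acts geometrically on the geodesic space $(X,\sigma)$. By Lemma~\ref{quadrant}(1), sections \ref{S2}--\ref{S5} apply, and we return to their notation. By Lemma~\ref{quadrant}(2) and (M1), there is a number $r$ such that
\begin{equation}\label{four}
\begin{gathered}
\text{if $h$ and $k$ cross and $x\in\partial h\cap\partial k$,}\\
\text{then all four quadrants meet $B(x,r)$.}
\end{gathered}
\end{equation}
We carry out the construction of section~\ref{S4} with $R\ge100r$.

\begin{lemma}\label{everywhere}
Let $U$ and $V$ be sides that cross. Suppose that $z_1\in\partial U$ and $z_2\in\partial V$ both lie in a ball $B(z,R/100)$. Then any model of $U$ at $z_1$ crosses any model of $V$ at $z_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{somewhere}, there is a point $x\in\partial U\cap\partial V$ at which $U$ and $V$ have crossing models $h$ and $k$. Choose such a point as close to $z$ as possible.

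Suppose that $\delta(x,z)>R/20$. By Proposition~\ref{global},
\[
\rho(z,h)\le R/100+\max\{12,\ \delta(z_1,x)-R/5\}\le\delta(z,x)-12,
\]
and the same bound holds for $k$. Corollary~\ref{point} gives $x'\in\partial h\cap\partial k$ with $\delta(x,x')\le14$ and $\delta(z,x')\le\delta(z,x)-10$. By \eqref{four}, the four quadrants of $h$ and $k$ meet $B(x',r)$. So the models of $U$ and $V$ at $x'$ cross, contrary to the choice of $x$.

Thus $\delta(x,z)\le R/20$. By \eqref{four} and Lemma~\ref{wall}, the four quadrants of $U$ and $V$ meet $B(x,r)$. This ball lies in both $B(z_1,R/10)$ and $B(z_2,R/10)$, so $U$ and $V$ agree on it with the given models.
\end{proof}

For $z\in O$, let $Y_z$ be the set of vertices of $Y$ all of whose chosen sides meet $B(z,12)$. This set is finite and combinatorially convex, and it contains the vertices given by the points of $B(z,12)$. A wall that separates $B(z,12)$ from $B(z',12)$ also separates $Y_z$ from $Y_{z'}$. So Lemma~\ref{count} shows that
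\begin{equation}\label{near}
\begin{gathered}
\text{if $v\in Y_z$ and $v'\in Y_{z'}$ are at distance at most $2$,}\\
\text{then $\delta(z,z')<100$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{recentre}
Let $u$ be a vertex of $Y$ all of whose chosen sides meet a ball $B(z,112)$. Then $u\in Y_w$ for some $w\in O$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_p$ be the sides chosen by $u$ whose boundaries meet $B(z,R/100)$. By Lemma~\ref{paths}(1), every other chosen side contains $B(z,200)$. Let $h_i$ be a model of $U_i$ at a point $z_i\in B(z,R/100)$. Then $h_i$ agrees with $U_i$ on $B(z,R/20)$, and in particular $\delta(z,h_i)\le112$.

We claim that $\delta(h_i,h_j)\le12$ for all $i,j$. Since $U_i\cap U_j\ne\emptyset$, there are three cases. If $U_i$ and $U_j$ cross, then so do $h_i$ and $h_j$, by Lemma~\ref{everywhere}. If one of $U_i$ and $U_j$ contains the other, then $h_i$ and $h_j$ share a point of $B(z,112)$. If $U_i\cup U_j=O$, then an edge at $z_i$ that is cut by $U_i$ has one end in $h_i$ and the other in $h_j$. This proves the claim.

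Apply Lemma~\ref{helly} to the sets $h_i$ with radius $6$ and the point $z$ with radius $112$. Let $w\in O$ be within $1$ of the resulting point. Then $w\in B(z,114)$, and $B(w,10)$ meets every $h_i$, hence every $U_i$. The other chosen sides contain $w$. So $u\in Y_w$.
\end{proof}

\begin{thmthree}
Let $G$ be a group acting geometrically on a geodesically complete median space of finite rank $n$. Then $G$ acts properly and cocompactly on a CAT(0) cube complex of dimension at most $n$.
\end{thmthree}

\begin{proof}
The action on $Y$ is proper by the proof of Theorem~\ref{T1}. Let $Z=\bigcup_{z\in O}Y_z$. This set spans a connected subgraph of $Y$, because each $Y_z$ does, and $Y_z$ meets $Y_{z'}$ whenever $z$ and $z'$ are adjacent in $\Gamma$.

Suppose that $v\in Y_z$ and $v'\in Y_{z'}$ are opposite corners of a square, and let $u$ be another corner. Each side chosen by $u$ is chosen by $v$ or by $v'$, so by \eqref{near} it meets $B(z,112)$. By Lemma~\ref{recentre}, $u\in Z$. In a CAT(0) cube complex, an edge path can be changed into any combinatorial geodesic with the same ends by deleting backtracks and pushing across squares (see \cite[section 4]{S1}). These moves keep a path inside $Z$, so $Z$ is convex. Every wall separates two points of $O$, so every hyperplane separates two vertices of $Z$. Hence $Z$ contains all the vertices of $Y$.

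Thus there are finitely many orbits of vertices. By \eqref{near}, the neighbors of a vertex lie in finitely many of the finite sets $Y_z$. So $Y$ is locally finite, and the action is cocompact.

Finally, consider a $k$--cube of $Y$ with a vertex $v\in Y_z$. By \eqref{near}, applied to $v$ and its neighbors, both sides of each of the $k$ dual walls meet $B(z,112)$. So the boundaries of these walls meet $B(z,R/100)$. The walls pairwise cross, and Lemma~\ref{everywhere} gives $k$ pairwise crossing halfspaces of $X$. Therefore $k\le n$.
\end{proof}

\end{document}
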